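\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathscr C}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{The Local Phase Portrait at a Time-Periodic Bifurcation\\
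of Navier-Stokes Flow Past an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all motions that stay close in weak-$L^3$, for all positive and negative times, to a steady Navier-Stokes flow past a three-dimensional obstacle at a Hopf bifurcation. The periodic flows of Galdi's theorem turn out to be unique among flows of any period, and even among almost periodic ones. When the bifurcation is super- or subcritical, of any order, the motions in question fill a closed disc, on which the dynamics is topologically equivalent to the planar Hopf normal form. A classification is also obtained without any crossing condition. There is no spectral gap, and we prove that the disc lies in no Lipschitz center manifold if the oscillation changes the mean force on the obstacle.
\end{abstract}

\section{Introduction}
When the Reynolds number passes a critical value, the steady wake behind a body gives way to an oscillating one. A local theory of this transition should construct the periodic motions, and it should also tell which other motions are possible near the steady one.

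For flow in a bounded region both questions have long been settled. Periodic solutions were constructed by Iudovich \cite{Iu}, Joseph \& Sattinger \cite{JS} and Iooss \cite{Io}. The center manifold theorem, used as in Ruelle \& Takens \cite{RT}, reduces the study of all small \emph{eternal} solutions (those defined for every $t\in\R$) to a differential equation in the plane.

For flow past a body the essential spectrum of the linearized operator reaches the origin, and this reduction is not available. Periodic solutions were nevertheless obtained by Babenko \cite{Ba2}, Sazonov \cite{Sa1} and Galdi \cite{Ga,Ga2,Ga3}; see also \cite{MSU} for flow in the whole space. The result closest to ours is \cite[Theorems 3.1 and 4.1]{Ga}. It provides an analytic branch of periodic solutions when a pair of simple eigenvalues $\pm\ii\omega_0$ crosses the imaginary axis. It also shows that the branch is unique among small solutions that are \emph{periodic, with frequency close to $\omega_0$}. Later abstract theorems that dispense with compactness \cite{Ka} or weaken the crossing condition \cite{PXZ} concern the same kind of solutions. Such results leave open whether there are small motions of long period, or quasi-periodic, homoclinic or chaotic ones, and whether any motion joins the steady flow to the periodic one.

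The objective of this paper is to answer these questions in three dimensions. We keep the assumption of \cite{Ga} that the linearized steady problem has trivial kernel, and we suppose that $\pm\ii\omega_0$ are simple and are the only non-zero imaginary eigenvalues. Eigenvalues off the axis, including unstable ones, are allowed. In Theorem \ref{NS} we prove the following about eternal perturbations of the steady flow that are small in $L^{3,\infty}$.
\begin{itemize}
\item[(i)] Each of them is zero, or is a periodic solution of the Lyapunov-Schmidt family, or joins two different solutions of these types. No crossing condition is needed.
\item[(ii)] Under the crossing condition, and unless the branch is vertical, only the zero solution exists on one side of the critical Reynolds number. On the other side the solutions form a closed disc that carries the dynamics of $\dot\xi=\ii\xi\pm(1-|\xi|^2)\xi$. No Landau coefficient is assumed to be non-zero.
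\end{itemize}
Our spectral assumption is stronger than the non-resonance condition of \cite{Ga}. It cannot simply be dropped, since a second, non-resonant, crossing pair produces a second branch.

One would expect (ii) to reflect the existence of a center manifold. Theorem \ref{noCM} shows that this is false whenever the periodic and the steady flow exert different mean forces on the body. We do not verify this condition for a particular body, and we leave open the case of equal forces. Stability with respect to initial data is not discussed.

The method is presented in abstract form in Section 3. We measure a solution against the surface $U(a)$, $a\in\C$, produced by the Lyapunov-Schmidt procedure (see \cite[Chapter VIII]{GS}). The amplitude $\rho=|a|$ then obeys $\dot\rho=b(\rho)$, where $b$ is the bifurcation function, up to a memory term. The key point is that this term is bounded by a small integrable kernel acting on $|b(\rho)|$ itself. This forces gradient-like behavior, although the memory is only known to fade algebraically. To get an integrable kernel we use two norms: a strong one for the size of solutions, and a weak one in which a change of the wake is forgotten as it travels downstream.

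Section 4 verifies the abstract hypotheses for the Navier-Stokes equations. Besides the splitting of \cite{Ga} into mean and purely periodic parts, it uses several known ideas: the cut-off method of Kobayashi \& Shibata \cite{KS}, anisotropic convolution estimates of the type of Farwig \cite{Fa}, Yamazaki's weak-type estimate \cite{Ya}, the derivation of spatial decay of eternal solutions from a uniqueness argument, as in Kang, Miura \& Tsai \cite{KMT}, and inversion in a Banach algebra of operator functions, which Sazonov \cite{Sa2} applied to the perturbed Oseen semigroup.

\section{Notation}
$\Omega\subset\R^3$ is an exterior domain of class $C^2$ whose complement lies in $\{|x|<R_*\}$, $R_*\ge1$. We write $x=(x_1,x')$. The norms of $L^q(\Omega)$ and of the weak space $L^{q,\infty}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$, and $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} integral pairing. For tensors, $(\Div F)_i=\partial_jF_{ij}$.

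$\mathcal D(\Omega)$ is the set of solenoidal fields in $C_0^\infty(\Omega)$, $H_q$ is its closure in $L^q$, ${\rm P}$ is the Helmholtz projection, and $Z^{2,q}:=W^{2,q}\cap W_0^{1,q}\cap H_q$. Elements of $H_q$ are extended by zero to solenoidal fields on $\R^3$. For $1<q<2$ let
\[
X^{2,q}:=\big\{u\in L^{\frac{2q}{2-q}}:\ \nabla u\in L^{\frac{4q}{4-q}}\cap L^{\frac{3q}{3-q}},\ \ \partial_1u,\,\nabla^2u\in L^q\big\},
\]
and let $X_0^{2,q}$ be the subspace of solenoidal fields that vanish on $\partial\Omega$. By $\mathscr H$ and $\mathscr W$ we denote the spaces of $2\pi$-periodic functions with zero mean in $L^2(-\pi,\pi;H_2)$ and in $L^2(-\pi,\pi;Z^{2,2})\cap W^{1,2}(-\pi,\pi;H_2)$, respectively. Elements of $\mathscr W$ are continuous with values in $W^{1,2}$.

$BC$ stands for bounded continuous functions. Derivatives with respect to $a\in\C$ are real derivatives. Constants $C$ do not depend on the solutions considered, nor on the small parameters $\delta$ and $\mu$.

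\section{An Abstract Classification Theorem}
Let $\cX,\cY,\cZ,\cE$ be real Banach spaces, with $\cX$ continuously embedded in $\cY$ and in $\cZ$. We study the equation
\begin{equation}\label{eq}
v_t+Lv=DN(v,v)\quad\text{in }\cZ,\qquad t\in\R,
\end{equation}
where $L:\cX\to\cZ$ and $D:\cE\to\cZ$ are bounded and linear, and $N:\cX\times\cX\to\cE$ is bilinear and symmetric. We suppose that $v\mapsto v$ and $v\mapsto Lv$ are continuous from the $\cY$-topology into $\cZ$ on bounded subsets of $\cX$. Solutions are sought in
\[
\cB:=\big\{v\in C(\R;\cY):\ \tn v:=\sup_t\|v(t)\|_\cX<\infty\big\}.
\]
The operators may depend on a real parameter $\mu$. We assume that there are $C_0,\eta,\delta_0>0$ such that the following holds for $|\mu|\le\delta_0$.
\begin{itemize}
\item[(H1)] $\|N(v,w)\|_\cE\le C_0\|v\|_\cX\|w\|_\cY$. There are $\nu\in\C$ and real-linear maps $\ell:\cZ\to\C$, $\iota:\C\to\cX$, $\iota_1:\C\to\cE$ with
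$\ell L=-\nu\ell$, $\ell\iota=I$ and $L\iota=D\iota_1$. The norms of $D,\ell,\iota,\iota_1$, and $|\nu|$, are at most $C_0$.
\item[(H2)] There is $\kappa\ge0$ with $\int_\R\kappa(s)\max\{1,\e^{-\eta s}\}\,ds\le C_0$ and the following property. If $w\in\cB$, $\ell w=0$ and $w_t+Lw=DF+f$, with $F\in L^\infty(\R;\cE)$ and $f\in L^\infty(\R;\cX)$, then
\[
\|w\|_\cY\le\kappa*(\|F\|_\cE+\|f\|_\cX)\quad\text{on }\R.
\]
\item[(H3)] For each Lipschitz $z:\R\to\C$ with $\sup|z|\le\delta_0$ there are $v\in\cB$ and $c\in L^\infty(\R;\C)$ such that $\ell v=z$, $\tn v\le C_0\sup|z|$ and
\begin{equation}\label{ctrl}
v_t+Lv=DN(v,v)+\iota c .
\end{equation}
\item[(H4)] There is a $C^1$ map $U:\{a\in\C:|a|\le\delta_0\}\to\cX$ such that $U(0)=0$, $U'$ is bounded and Lipschitz with constant $C_0$, $|\ell U'(a)-I|\le C_0(|a|+|\mu|)$, and
\begin{equation}\label{LS}
U'(a)(\ii\omega a)+LU(a)=DN(U(a),U(a))-\iota(\beta a).
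\end{equation}
Here $\omega,\beta$ are real-valued analytic functions of $(|a|^2,\mu)$, with $\omega(0,0)>0$ and $\beta(0,0)=0$.
\end{itemize}
We put $b(\rho):=\rho\,\beta(\rho^2,\mu)$. If $b(|a|)=0$, then $U(a\e^{\ii\omega t})$ solves \eqref{eq}. We call it a \emph{cycle of radius $|a|$}; the zero solution is the cycle of radius $0$.

From now on $\delta>0$ is sufficiently small and $|\mu|\le\delta$. We denote by $\cS_\mu$ the set of solutions of \eqref{eq} with $\tn v\le\delta$. It carries the topology of locally uniform convergence in $\cY$, and time translation defines a flow on it.

The symbol $\cK$ will stand for any operator $g\mapsto Cg+k*g$, where $k\ge0$ is independent of the solutions and $\int k(s)\max\{1,\e^{-\eta s}\}ds\le C$. The weight is submultiplicative, so this class is closed under composition. By a Neumann series, for bounded $g,h\ge0$,
\begin{equation}\label{rule}
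g\le\delta\cK g+h\quad\Longrightarrow\quad g\le\cK h .
\end{equation}

Let $(v,c)$ solve \eqref{ctrl} with $\tn v\le\delta$. Then $z=\ell v$ satisfies
\begin{equation}\label{z}
\dot z=\nu z+\ell DN(v,v)+c .
\end{equation}
By (H4), the relation $\ell U(a(t))=z(t)$ defines a Lipschitz function $a$ with $|a|\le C\delta$, which is $C^1$ if $c=0$. We set
\[
\rho:=|a|,\quad w:=v-U(a),\quad G:=N(2U(a)+w,w),\quad J:=\ell U'(a),\quad Q:=I-\iota\ell,
\]
and define $r$ and $\zeta$ by
\begin{equation}\label{a}
\dot a=(\ii\omega+\beta)a+r,\qquad\zeta:=\beta a+r .
\end{equation}

\begin{lemma}\label{red}
We have
\begin{gather}
w_t+Lw=Q\big(DG-U'(a)\zeta\big),\qquad\ell w=0,\label{w}\\
r=J^{-1}c+r^\sharp,\qquad r^\sharp:=(J^{-1}-I)(\beta a)+J^{-1}\ell DG,\label{r}\\
|r^\sharp|\le\delta\cK(|b(\rho)|+|r|).\label{rs}
\end{gather}
If $c=0$, then
\begin{equation}\label{key}
|r|\le\delta\cK|b(\rho)|,\qquad\|w\|_\cY\le\cK|b(\rho)| .
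\end{equation}
Moreover, any two solutions $(v_j,c_j)$ of \eqref{ctrl} with $\tn{v_j}\le\delta$ satisfy
\begin{equation}\label{det}
\|v_1-v_2\|_\cY\le\cK|\ell v_1-\ell v_2| .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ctrl}, \eqref{LS} and \eqref{a}, $w_t+Lw=DG-U'(a)\zeta+\iota(\beta a+c)$. Applying $\ell$ we get $J\zeta=\ell DG+\beta a+c$, which gives \eqref{w} and \eqref{r}. Since $\|G\|_\cE\le C\delta\|w\|_\cY$, (H2) and \eqref{rule} yield $\|w\|_\cY\le\cK|\zeta|$. As $|J-I|\le C\delta$, this proves \eqref{rs}, and \eqref{key} follows from \eqref{rule}.

Finally, with $z=\ell(v_1-v_2)$, the function $\tilde w=v_1-v_2-\iota z$ satisfies $\ell\tilde w=0$ and
\[
\tilde w_t+L\tilde w=QD\big(N(v_1+v_2,v_1-v_2)-\iota_1z\big).
\]
Thus \eqref{det} also follows from (H2) and \eqref{rule}.
\end{proof}

\begin{lemma}\label{grad}
If $v\in\cS_\mu$, then $b(\rho)$, $r$ and $\|w\|_\cY$ are integrable on $\R$. The limits $\rho_\pm=\lim_{t\to\pm\infty}\rho(t)$ exist and are zeros of $b$, and $\|w(t)\|_\cY\to0$ as $|t|\to\infty$. Either $v$ is a cycle, or
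\begin{equation}\label{dir}
\int_{\rho_-}^{\rho_+}\sign b(s)\,ds>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $B(\rho)=\int_0^\rho\sign b$. The function $b$ vanishes identically or has finitely many zeros in $[0,C\delta]$, and $|\dot\rho-b(\rho)|\le|r|$ a.e. Hence
\begin{equation}\label{lyap}
\frac d{dt}B(\rho)\ge|b(\rho)|-|r|\quad\text{a.e.}
\end{equation}
Put $I_T=\sup_t\int_t^{t+T}|b(\rho)|$, which is finite. By \eqref{key} and Fubini's theorem, the integral of $|r|$ over any interval of length $T$ is at most $C\delta I_T$. So \eqref{lyap} gives $I_T\le C\delta+C\delta I_T$, and $I_T$ is bounded independently of $T$.

Thus $b(\rho)$ is integrable, and by \eqref{key} so are $r$, $\dot\rho$ and $\|w\|_\cY$. It follows that $\rho_\pm$ exist, that $b(\rho_\pm)=0$, and, again by \eqref{key}, that $w\to0$. Integrating \eqref{lyap}, we get $B(\rho_+)-B(\rho_-)\ge\frac12\int_\R|b(\rho)|$. If the last integral vanishes, then $r=0$ and $w=0$, so $v$ is a cycle.
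\end{proof}

A solution satisfying \eqref{dir} will be called \emph{connecting}. To describe these solutions we add the crossing condition
\begin{itemize}
\item[(H5)] $\partial_\mu\beta(0,0)\neq0$.
\end{itemize}
Then $\beta(s,\mu)=\gamma(s,\mu)(\mu-m(s))$, with $\gamma,m$ analytic, $\gamma(0,0)\ne0$ and $m(0)=0$. Either $m\equiv0$ (the branch is \emph{vertical}), or $m(s)=m_ks^k+O(s^{k+1})$ with $m_k\ne0$ and $k\ge1$.

In the next three lemmas we assume that $m\not\equiv0$, that $\mu m_k>0$, and that $|\mu|$ is small depending on $\delta$. Then $b$ has exactly one zero $\rho_*$ in $(0,C\delta]$. Set $\eps:=|\beta(0,\mu)|$ and $\sigma:=\sign\beta(0,\mu)$. As $\mu\to0$, we have $\rho_*,\eps\to0$ and
\begin{equation}\label{scale}
\frac{b(\rho_*s)}{\eps\rho_*}\to\sigma s(1-s^{2k})\quad\text{in }C^1[0,2].
\end{equation}
By \eqref{dir}, a connecting solution has $(\rho_-,\rho_+)=(0,\rho_*)$ if $\sigma=1$, and $(\rho_-,\rho_+)=(\rho_*,0)$ if $\sigma=-1$. With these values of $\rho_\pm$, let $y:=|\rho-\rho_-|$. For $\rho\le2\rho_*$, \eqref{scale} gives
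\begin{equation}\label{b}
|b'(\rho)|\le C\eps,\qquad|b(\rho)|\le C\eps y,\qquad
\sign(\rho-\rho_-)\,b(\rho)\ge\tfrac12\eps y\ \text{ if }y\le\tfrac12\rho_* .
\end{equation}
We shall also use the function
\[
Y(t):=\sup_s\,y(s)\min\{1,\e^{\eta(t-s)}\},\qquad\text{for which}\quad\cK y\le CY .
\]

\begin{lemma}\label{mono}
A connecting solution satisfies $\rho\le2\rho_*$ and $y>0$. There is $t_*$ such that $\dot y\ge\eps y/4$ on $(-\infty,t_*]$, $y(t_*)=\rho_*/2$, and $y\ge\rho_*/2$ on $[t_*,\infty)$. Moreover,
\begin{equation}\label{pt}
|r|\le C\delta\eps y,\qquad|\zeta|+\|w\|_\cY\le C\eps y\qquad\text{on }\R .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $R:=\sup\rho>2\rho_*$. The supremum is attained, so \eqref{key} gives $|b(R)|\le C\delta\max_{[0,R]}|b|$. On the other hand, $|b(\rho)|$ is comparable to $\rho\,|m(\rho_*^2)-m(\rho^2)|$, the function $|m|$ is increasing, and $|m(R^2)|\ge2|m(\rho_*^2)|$. Hence $0<\max_{[0,R]}|b|\le C|b(R)|$, a contradiction.

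Now \eqref{key} and \eqref{b} give $|r|\le C\delta\eps Y$ and $|\dot y|\le C\eps Y$. For $s\ge t$ we have $Y(s)\le\e^{\eta(s-t)}Y(t)$, and so $y(s)\le y(t)+C\eps\,\e^{\eta(s-t)}Y(t)$. Since $\eps$ is small, it follows that
\[
Y(t)\le2y^*(t),\qquad y^*(t):=\sup_{s\le t}y(s).
\]
In particular $y^*>0$, because $y\not\equiv0$. By \eqref{b}, we get $\dot y\ge\eps y/4$ whenever $y^*/4\le y\le\rho_*/2$.

As $y(-\infty)=0$, there are arbitrarily negative times at which $y=y^*$. From any such time on, $y$ increases, with $\dot y\ge\eps y/4$, until it reaches $\rho_*/2$. It cannot fall below this level later, because $y^*\le2\rho_*$. Consequently $Y\le8y$ on $\R$, and \eqref{pt} follows from \eqref{key}.
\end{proof}

Let $y_0:=\delta\eps\rho_*$, and let $\rho_0\in(0,\rho_*)$ be given by $|\rho_0-\rho_-|=y_0$. By Lemma \ref{mono}, a connecting solution satisfies $\rho(t)=\rho_0$ for exactly one $t$.

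\begin{lemma}\label{ex}
For each $a_0$ with $|a_0|=\rho_0$ there is a connecting solution with $a(0)=a_0$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the closed ball of radius $\frac14$ in $L^\infty(\R;\C)$. It is convex, and it is compact and metrizable in the weak-$*$ topology. For $g\in\mathcal G$ solve
\[
\dot a=(\ii\omega+\beta)a+\eps y\,g(t),\qquad a(0)=a_0,\qquad y=\big||a|-\rho_-\big| .
\]
By \eqref{scale} and \eqref{b}, we have $|\dot y|\le C\eps y$; also $\dot y\ge\eps y/4$ when $y\le\rho_*/2$; and, if $\sigma=1$, $\dot\rho<0$ near $\rho=2\rho_*$. Therefore $a$ exists on $\R$, and $\rho\le2\rho_*$, $y>0$, $Y\le4y$.

Apply (H3) to $z=\ell U(a)$. We obtain $(v,c)$ with $\tn v\le C\rho_*\le\delta$, which is unique by \eqref{det}, and for which $r=\eps yg$. By \eqref{rs}, $|r^\sharp|\le C\delta\eps y$. Hence $\Phi(g):=r^\sharp/(\eps y)$ belongs to $\mathcal G$.

If $g_n\to g$ weakly-$*$, then $a_n\to a$ locally uniformly, by the Ascoli theorem and uniqueness for the differential equation. By \eqref{det}, $v_n\to v$ locally uniformly in $\cY$. Thus $\Phi(g_n)\to\Phi(g)$ pointwise and boundedly. By the Schauder-Tychonoff theorem $\Phi$ has a fixed point. There $r=r^\sharp$, so $c=0$ by \eqref{r}. Since $b(\rho_0)\ne0$, the solution is connecting.
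\end{proof}

\begin{lemma}\label{un}
The solution in Lemma \ref{ex} is unique.
\end{lemma}
\begin{proof}
Take two such solutions, and write $[f]=f_1-f_2$. We have
\[
[G]=N(2U(a_1)+w_1+w_2,[w])+2N([U(a)],w_2),
\]
so that, by \eqref{pt},
\[
\|[G]\|_\cE\le C\delta\|[w]\|_\cY+C\eps y_2|[a]|,\qquad
\|[U'(a)\zeta]\|_\cX\le C|[\zeta]|+C\eps y_2|[a]| .
\]
From \eqref{w}, (H2) and \eqref{rule} we get $\|[w]\|_\cY\le\cK(|[\zeta]|+\eps y_2|[a]|)$. Then \eqref{r} and \eqref{rule} give
\begin{equation}\label{dr}
|[r]|\le\cK\big(\delta|[\beta a]|+\eps y_2|[a]|\big).
\end{equation}
Here $|[\beta a]|\le C\eps|[a]|$ and $y_2\le2\rho_*\le\delta$.

Define a weight $\varpi$ by $\varpi(t)=\e^{\eta t}$ for $t\ge0$. For $t\le0$ let $\varpi(t)=1$ if $\sigma=1$, and $\varpi(t)=\e^{\eps t/4}$ if $\sigma=-1$. In both cases $\cK\varpi\le C\varpi$. Below we define a finite norm $M$ of $[a]$ and check that
\begin{equation}\label{dr2}
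|[r]|\le C\delta\eps M\varpi\quad\text{on }\R .
\end{equation}
Since $\frac d{dt}|[a]|\le C\delta|[a]|+|[r]|$ and $[a](0)=0$, this will imply
\begin{equation}\label{fw}
|[a]|\le C\delta M\varpi\quad\text{for }t\ge0 .
\end{equation}

\emph{Case $\sigma=1$.} Let $M=\sup|[a]|/\varpi$. Then \eqref{dr2} follows from \eqref{dr}. For $t\le0$ we have $|a_j|\le y_0$. On this disc the derivative of $a\mapsto(\ii\omega+\beta)a$ differs from multiplication by $\ii\omega(0,\mu)+\eps$ by at most $Cy_0^2\le\eps/2$. Hence $\frac d{dt}|[a]|\ge\frac\eps2|[a]|-|[r]|$. Integrating backward from $0$, we obtain $|[a]|\le C\delta M$ for $t\le0$. With \eqref{fw}, this gives $M\le C\delta M$.

\emph{Case $\sigma=-1$.} For $t\le0$ we have $y_j\le y_0\varpi$. There we write $a_j=\rho_j\e^{\ii\theta_j}$ with $[\theta](0)=0$, so that
\begin{equation}\label{polar}
\dot\rho=b(\rho)+\Re(\e^{-\ii\theta}r),\qquad\dot\theta=\omega+\rho^{-1}\Im(\e^{-\ii\theta}r).
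\end{equation}
Set
\[
M=\sup_{t\ge0}\frac{|[a]|}\varpi+\sup_{t\le0}\frac{|[\rho]|}\varpi+y_0\sup_{t\le0}|[\theta]| ,
\]
which is finite by \eqref{pt} and \eqref{polar}. For $t\le0$ we have $y_2|[\theta]|\le M\varpi$. Therefore
\[
|[\beta a]|\le C\eps(|[\rho]|+y_2|[\theta]|)\le C\eps M\varpi,\qquad
y_2|[a]|\le y_2(|[\rho]|+\rho_*|[\theta]|)\le C\delta M\varpi .
\]
This proves \eqref{dr2}. Together with \eqref{pt}, it also gives $|[\e^{-\ii\theta}r]|\le C\delta\eps M\varpi$ for $t\le0$.

By \eqref{scale}, $b'\ge\eps$ on $[\rho_0,\rho_*]$. So for $t\le0$ the first equation in \eqref{polar} yields
\[
|[\rho](t)|\le C\delta\eps M\int_t^0\e^{-\eps(s-t)}\varpi(s)\,ds\le C\delta M\varpi(t).
\]
The second yields $|[\dot\theta]|\le CM\varpi/\rho_*$, whence $y_0|[\theta]|\le CMy_0/(\eps\rho_*)=C\delta M$. With \eqref{fw}, we again have $M\le C\delta M$.

In both cases $M=0$, and $v_1=v_2$ by \eqref{det}.
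\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{abs}
Assume {\rm(H1)--(H4)}. For every sufficiently small $\delta>0$ there is $\mu_0>0$ such that the following holds for $|\mu|\le\mu_0$.

\smallskip\noindent{\rm(a) Classification.} Every $v\in\cS_\mu$ is a cycle, or else approaches in $\cY$, as $t\to\pm\infty$, the orbits of two cycles whose radii $\rho_\pm$ are different and satisfy \eqref{dir}.

\smallskip\noindent{\rm(b) Uniqueness.} If $v\in\cS_\mu$ and $\ell v(t_n)-\ell v(s_n)\to0$ for some $t_n\to\infty$ and $s_n\to-\infty$, then $v$ is a cycle.

\smallskip\noindent{\rm(c) Phase portrait.} Assume also {\rm(H5)}. If $m\equiv0$, then $\cS_0$ consists of cycles and $\cS_\mu=\{0\}$ for $\mu\neq0$. If $m\not\equiv0$, then $\cS_\mu=\{0\}$ for $\mu m_k\le0$. For $\mu m_k>0$ we have $\tn v\le C\rho_*$ on $\cS_\mu$, and there is a homeomorphism of $\{\xi\in\C:|\xi|\le1\}$ onto $\cS_\mu$ that maps the oriented orbits of
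\begin{equation}\label{nf}
\dot\xi=\ii\xi+\sigma(1-|\xi|^2)\xi
\end{equation}
onto those of the flow on $\cS_\mu$.
\end{theorem}
\begin{proof}
Part (a) is Lemma \ref{grad}. The assumption in (b) forces $\rho_+=\rho_-$, so (b) follows from (a). In (c), except when $m\not\equiv0$ and $\mu m_k>0$, the function $b$ vanishes identically or only at $0$, and (a) applies. We consider the remaining case.

By Lemma \ref{mono}, (H3) and \eqref{det}, $\tn v\le C\rho_*$ on $\cS_\mu$. This set is compact. Indeed, for a sequence $v_n\in\cS_\mu$ the functions $\ell v_n$ are equi-Lipschitz, so a subsequence converges locally uniformly to some $z$. Let $(v,c)$ correspond to $z$ by (H3). Then $v_n\to v$ by \eqref{det}, and $c=0$ by passing to the limit in \eqref{z}.

For $\alpha\in\R/2\pi\mathbb Z$ let $v_\alpha$ be the connecting solution with $a(0)=\rho_0\e^{\ii\alpha}$. By compactness and Lemma \ref{un}, it depends continuously on $\alpha$. Every connecting solution equals $v_\alpha(\cdot+t)$ for exactly one pair $(\alpha,t)$.

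On the half-line $\sigma t\ge0$ we have $0<y\le\rho$. By \eqref{pt} and \eqref{polar}, the argument $\theta_\alpha$ of $a$ satisfies $\dot\theta_\alpha=\omega+O(\delta)$ there. Put $s_\alpha(t)=\theta_\alpha(t)-\theta_\alpha(0)$ on this half-line, and $s_\alpha(t)=t$ on the other one. These are increasing, uniformly bi-Lipschitz maps of $\R$, continuous in $\alpha$.

The solutions of \eqref{nf} in $0<|\xi|<1$ are the time translates of $\varrho(s)\e^{\ii(\alpha+s)}$, where $\varrho$ is a fixed strictly monotone function. Define
\[
\mathsf H\big(\varrho(s)\e^{\ii(\alpha+s)}\big):=v_\alpha(\cdot+t),\qquad s=s_\alpha(t).
\]
Let $\mathsf H(0)=0$, and for $|\xi|=1$ let $\mathsf H(\xi)$ be the cycle with $a(0)=\rho_*\xi$. Then $\mathsf H$ is a bijection onto $\cS_\mu$ that preserves oriented orbits. Its restrictions to $0<|\xi|<1$ and to $|\xi|=1$ are continuous.

Consider a limit point of $v_{\alpha_n}(\cdot+t_n)$ with $|t_n|\to\infty$. If $t_n\to-\infty$, it has $\rho\equiv\rho_-$, since $y\le y_0\e^{\eps t/4}$ for $t\le0$. If $t_n\to\infty$, it has $y\ge\rho_*/2$ on $\R$, since $t_*\le4\eps^{-1}\log(\rho_*/2y_0)$ for every $\alpha$. It is then not connecting, so $\rho\equiv\rho_+$. In either case the limit is a cycle. When its radius is $\rho_*$, the argument of $a(0)$ is the limit of $\alpha_n+s_{\alpha_n}(t_n)$. By compactness of $\cS_\mu$, the map $\mathsf H$ is therefore continuous on the closed disc, and so it is a homeomorphism.
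\end{proof}

\section{Eternal Motions near a Steady Flow Past an Obstacle}
In dimensionless form, with Reynolds number $\lambda>0$, flow past the obstacle is governed by
\begin{equation}\label{nse}
V_t+\lambda(V-e_1)\cdot\nabla V=\Delta V-\nabla p,\quad\Div V=0\ \text{ in }\Omega\times\R,\qquad V|_{\partial\Omega}=e_1,
\end{equation}
with $V\to0$ at spatial infinity. As in \cite{Ga}, let $u_0\in X^{2,\frac43}$ be a steady solution for $\lambda=\lambda_0$, and let $\mu:=\lambda-\lambda_0$. If $u$ is a steady solution at $\lambda$, then $v=V-u$ satisfies \eqref{eq} with
\begin{gather*}
D:={\rm P}\Div,\qquad N(v,w):=-\tfrac\lambda2(v\otimes w+w\otimes v),\\
A:=-{\rm P}(\Delta+\lambda\partial_1),\qquad Lv:=Av-2DN(u,v).
\end{gather*}
Writing $L_0$ for $L$ at $(u_0,\lambda_0)$, we assume:
\begin{itemize}
\item[($\mathcal H1$)] $L_0$ is injective on $X_0^{2,\frac43}$.
\item[($\mathcal H2$)] In the complexification of $H_2$, with domain $Z^{2,2}$, the only eigenvalues of $L_0$ on $\ii\R\setminus\{0\}$ are $\pm\ii\omega_0$, $\omega_0>0$, and they are algebraically simple.
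\end{itemize}

We shall use the following known results.
\begin{itemize}
\item[(K1)] The analytic semigroup $T(t)=\e^{-tA}$ and the operators $\Gamma(t):=T(t)D$ satisfy, for all $t>0$ and uniformly for bounded $\lambda$,
\begin{align*}
\|T(t)f\|_r&\le Ct^{-\frac32(\frac1q-\frac1r)}\|f\|_q,&&1<q\le r\le\infty,\ q<\infty,\\
\|\Gamma(t)F\|_r&\le Ct^{-\frac12-\frac32(\frac1q-\frac1r)}\|F\|_q,&&\tfrac32\le q\le r\le\infty,\ q<\infty .
\end{align*}
See \cite{KS} and, for $C^{1,1}$ domains, \cite[Proposition 2.2 and Theorem 2.1]{Hi}. The second line follows from the gradient estimate there by duality and the semigroup property. By interpolation, $\|\cdot\|_q$ may be replaced by $\|\cdot\|_{q,\infty}$ if $\frac32<q<r$.
\item[(K2)] $A:X_0^{2,q}\to H_q$ is an isomorphism for $1<q<2$. For $F\in L^2$, the equation $Aw=DF$ has a weak solution $w\in H_6$ with $\nabla w\in L^2$ \cite[Theorems VII.7.1 and VII.2.1]{GaB}. For real $\xi\ne0$, the map $\ii\xi+A:Z^{2,2}\to H_2$ is an isomorphism \cite[Lemma 4.1]{Ga}.
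\item[(K3)] At large distances, $u_0$ is the steady Oseen fundamental tensor applied to a constant vector, plus $O(|x|^{-5/4})$; see \cite{Ba1} and \cite[Section X.8]{GaB}.
\item[(K4)] The operators $L_0:X_0^{2,\frac43}\to H_{\frac43}$ and $\omega_0\partial_\tau+L_0:\mathscr W\to\mathscr H$ are Fredholm of index $0$. The non-zero imaginary spectrum of $L_0$ in $H_2$ consists of isolated eigenvalues of finite multiplicity. The map $(v,w)\mapsto{\rm P}(v\cdot\nabla w)$ is continuous from $(X^{2,\frac43}\oplus\mathscr W)^2$ to $H_{\frac43}\oplus\mathscr H$. See \cite[Propositions 4.1--4.3 and Lemma 4.5]{Ga}.
\end{itemize}
Evolution equations are understood in the sense of Duhamel's formula for $T(t)$, between any two times. An \emph{eternal solution} is a solution $v\in C(\R;H_6)$. Letting the initial time tend to $-\infty$ in (K1), we obtain a uniqueness principle:
\begin{itemize}
\item[(U)] A solution of $w_t+Aw=0$ that is bounded on $\R$, with values in a finite sum of spaces $H_q$, vanishes.
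\end{itemize}

To define our spaces, let $\Sigma$ be the half-axis $\{x'=0,\ x_1\le0\}$, and put
\[
d(x):=1+|x|^{\frac12}+\dist(x,\Sigma).
\]
Then $d^2$ is comparable to the usual wake weight $(1+|x|)(1+|x|+x_1)$. We have $d(x+y)\le d(x)+d(y)$, and the set $\{d\le R\}$ has measure at most $CR^4$. In particular $d^{-2}\in L^q$ for $q>2$. We choose, with the natural norms,
\begin{gather*}
\cX:=\{v\in H_{12}:d^2v\in L^\infty\},\qquad\cY:=\{v:d^{-2}v\in L^{\frac73}\cap L^3\},\\
\cE:=L^{\frac73}\cap L^3\ \text{(tensor fields)},\qquad\cZ:=(Z^{2,\frac{12}{11}})^* .
\end{gather*}
By H\"older's inequality, $H_{12}\subset\cY$. On bounded subsets of $\cX$, convergence in $\cY$ is equivalent to convergence in $L^q$, for any $2<q<\infty$. For functions in $BC(\R;H_{12})$, Duhamel's formula is equivalent to the equation in $\cZ$. By (K1),
\begin{equation}\label{Gam}
\|\Gamma(t)F\|_{12}\le C\min\{t^{-\frac78},t^{-\frac98}\}\|F\|_\cE .
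\end{equation}
We set $\Gamma(t)=0$ for $t\le0$.

Our first objective is a pointwise bound for small eternal solutions. We begin with three tools. For $i,j>0$ with $i+j>4$ and $i,j\ne4$,
\begin{equation}\label{conv}
\int_{\R^3}d(x-y)^{-i}d(y)^{-j}dy\le Cd(x)^{-\min\{i,\,j,\,i+j-4\}} .
\end{equation}
Indeed, where $d(y)\le d(x)/2$ we have $d(x-y)\ge d(x)/2$, and this region contributes at most $Cd(x)^{-i}\max\{1,d(x)^{4-j}\}$. The region $d(x-y)\le d(x)/2$ is similar. Elsewhere we bound the integrand by $d(y)^{-i-j}+d(x-y)^{-i-j}$.

Next, let $S(s)=\e^{s(\Delta+\lambda\partial_1)}$ on $\R^3$, and let $E(x,s)$ be the kernel of $S(s)$ composed with the Helmholtz projection of $\R^3$. Oseen's classical estimate reads $|\nabla^kE|\le C_k\Theta^{-3-k}$, where $\Theta:=|x+\lambda se_1|+\sqrt s$. For $|x|\ge1$ we have $C\Theta\ge d(x)+|x_1+\lambda s|$, and for $|x|\le1$ we have $C\Theta\ge|x|+\sqrt s$. (Consider separately $\lambda s\ge|x|/2$ and $\lambda s\le|x|/2$.) Hence, for $n\ge3$,
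\begin{equation}\label{ker}
\int_0^\infty\Theta^{-n}ds\le Cd(x)^{1-n}\ \text{ if }|x|\ge1,\qquad
\int_0^\infty\Theta^{-n}ds\le C|x|^{2-n}\ \text{ if }|x|\le1 .
\end{equation}

Finally, let $B_*=\{|x|<2R_*\}$, and take $\chi\in C_0^\infty(B_*)$ with $\chi=1$ for $|x|\le R_*$. For a smooth solenoidal field $h$ on $\R^3$ put
\[
\cC h:=h-\curl(\chi\Psi h),\qquad\Psi h(x):=\int_0^1s\,h(sx)\times x\,ds .
\]
Since $\curl\Psi h=h$, the field $\cC h$ is solenoidal, vanishes near the obstacle, and equals $h$ outside $B_*$.

\begin{lemma}\label{lin}
Let $r\in\{6,12\}$, and let $w\in BC(\R;H_r)$ solve
\[
w_t+Aw=D\big(N(W,w)+F\big)+f .
\]
Suppose that $|W(x,t)|\le Md^{-2}$, and that $f$ has values in $H_{12}$ and is periodic, with zero mean and period at most $M$. Then, for $1\le j\le2$,
\[
\sup_{x,t}d^j|w|\le C(M)\Big(\sup_t\|w\|_r+\sup_{x,t}d^{1+j}|F|+\sup_{x,t}d^2|f|\Big).
\]
\end{lemma}
\begin{proof}
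Normalize the bracket to $1$. By Duhamel's formula on unit intervals and (K1), $|w|\le C$. In particular $w\in BC(\R;H_{12})$. It suffices to treat $W=0$. Indeed, this case, applied with exponent $1$ and with $N(W,w)$ included in $F$, gives $|w|\le Cd^{-1}$. Then $|N(W,w)|\le Cd^{-3}$, and we apply it again with exponent $j$.

Let $g$ be a smooth field with compact support in $\{|x|>3R_*\}$, and put
\[
h(y,s)=\int E(x-y,s)g(x)\,dx.
\]
Then $h$ is solenoidal, $h_s=(\Delta-\lambda\partial_1)h$, $\langle w(t),h(0)\rangle=\langle w(t),g\rangle$, and $\|\cC h(s)\|_{12/11}\to0$ as $s\to\infty$. We test the equation at time $t-s$ with $\cC h(s)$ and integrate over $0<s<s_1$. All terms containing $h-\cC h$ are supported in $B_*$. By \eqref{ker} they are bounded by
\[
C\sup_s\|h(s)\|_{C^3(B_*)}+C\int_0^\infty\|h(s)\|_{C^3(B_*)}ds\le C\int d^{-2}|g| .
\]
Therefore
\[
|\langle w(t),g\rangle|\le C\!\int d^{-2}|g|+\int_0^\infty\!|\langle F(t-s),\nabla h(s)\rangle|\,ds
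+\limsup_{s_1\to\infty}\Big|\Big\langle\int_0^{s_1}\!S(s)f(t-s)\,ds,\,g\Big\rangle\Big| .
\]
The second term is at most $C\int d^{-j}|g|$, by \eqref{ker} with $n=4$ and \eqref{conv}.

In the third term, the integral over $(0,1)$ is $O(d^{-2})$. On $(1,s_1)$ we integrate by parts three times, using the periodic primitives of $f$ with zero mean, which are $O(d^{-2})$. The boundary terms are $O(d^{-2})$ at $s=1$, and tend to zero at $s=s_1$. For $s\ge1$ the kernel of $\partial_s^3S(s)$ is $O(\Theta^{-6})$, and the integral of this bound over $(1,\infty)$ is $O(d^{-5})$. By \eqref{conv}, the third term is at most $C\int d^{-2}|g|$. As $g$ is arbitrary, the lemma follows.
\end{proof}

Let $\hat e:=e_1-\cC e_1$. If $V$ solves \eqref{nse} with an additional force $\Div F_0$, then $w=V-\hat e$ satisfies
\begin{equation}\label{lift}
w_t+Aw=D\big(F_0+\nabla\hat e+\lambda\hat e\otimes e_1-\lambda V\otimes V\big).
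\end{equation}
For $V=u_0\in L^{12}$, this equation and (K1) show that $u_0$ is bounded. So $|u_0|\le Cd^{-5/4}$ by (K3). Lemma \ref{lin}, with $j=\frac32$ and then with $j=2$, recovers the classical bound $|u_0|\le Cd^{-2}$.

\begin{lemma}\label{nonlin}
Let $V=u_0+v$, $v\in C(\R;H_6)$, solve \eqref{nse} with an additional force $\Div F_0$, where $F_0$ is supported in a fixed ball. If
$\delta_1:=|\mu|+\sup|F_0|+\sup_t\|v\|_{3,\infty}$ is small enough, then $\sup_t\|v\|_6\le C\delta_1$ and $|V|\le Cd^{-2}$.
\end{lemma}
\begin{proof}
We have $v_t+Av=D\big(F_0+\mu\,u_0\otimes(e_1-u_0)+N(2u_0+v,v)\big)$. Fix $t_0$, and let $n(t)=\sup_{t_0\le s\le t}(s-t_0)^{1/4}\|v(s)\|_6$. By (K1), for $t-t_0\le1$,
\[
n(t)\le C\delta_1+C(t-t_0)^{\frac14}n(t)+Cn(t)^2 .
\]
Since $n$ is continuous and $n(t_0)=0$, we get $n\le C\delta_1$ on an interval of fixed length. As $t_0$ is arbitrary, $\|v\|_6\le C\delta_1$ on $\R$. Duhamel's formula on unit intervals gives the same bound in $L^{12}$, and then in $L^\infty$.

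For large $R$, let $1_R$ be the indicator function of $\{|x|>R\}$. Write the right side of \eqref{lift} as $D(F_R+1_RN(w,w))$. If $\delta_1$ is small depending on $R$, then $|F_R|\le Cd^{-3}$ with $C$ independent of $R$. Moreover,
\[
|1_RN(w_1,w_2)|\le CR^{-\frac12}\|w_1\|_\cX\|w_2\|_\cX\,d^{-3}.
\]
By \eqref{Gam}, Lemma \ref{lin} and the contraction principle, for large $R$ the equation
\[
\tilde w=\Gamma*\big(F_R+1_RN(\tilde w,\tilde w)\big)
\]
has a solution $\tilde w\in\cB$ with $\tn{\tilde w}\le C$. It remains to show that $w=\tilde w$.

Suppose that $\sup_t\|F\|_{2,\infty}\le1$, and split $\int_0^\infty\Gamma(s)F(t-s)ds$ at $s=s_1$. By (K1), the first part is $O(s_1^{1/4})$ in $L^3$ and the second is $O(s_1^{-1/4})$ in $L^\infty$. Since $s_1>0$ is arbitrary, Chebyshev's inequality gives $\sup_t\|\Gamma*F\|_{6,\infty}\le C$. Together with (U) and H\"older's inequality, this implies
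\[
\sup_t\|w-\tilde w\|_{6,\infty}\le C\sup_t\|1_R(w+\tilde w)\|_{3,\infty}\,\sup_t\|w-\tilde w\|_{6,\infty}.
\]
The left side is finite, and the first supremum on the right is at most $C(\|1_Rd^{-2}\|_3+\delta_1)$. Choosing first $R$ and then $\delta_1$, we conclude that $w=\tilde w$.
\end{proof}

We now verify (H1)--(H4), always under ($\mathcal H1$) and ($\mathcal H2$) and for small $|\mu|$. Put $X:=X_0^{2,\frac43}\cap X_0^{2,\frac65}$ and $H_*:=H_{\frac43}\cap H_{\frac65}$.

\begin{proposition}\label{P1}
$L_0:X\to H_*$ is an isomorphism. There is an analytic branch of steady solutions $u=u(\lambda)\in u_0+X$ through $u_0$, and $|u|\le Cd^{-2}$. Hypothesis {\rm(H1)} holds, where $-\nu(\mu)$ is the eigenvalue of $L$ with $\nu(0)=\ii\omega_0$.
\end{proposition}
\begin{proof}
Since $u_0\in L^3$, we have $u_0\cdot\nabla u_0\in L^{6/5}$. So $u_0\in X^{2,\frac65}$, by (K2) and (U). By (K4) and ($\mathcal H1$), for $f\in H_*$ there is a unique $v\in X_0^{2,\frac43}$ with $L_0v=f$. Now $L^3\cdot L^2$ and $L^4\cdot L^{12/7}$ are contained in $L^{6/5}$, so $Av\in H_{6/5}$ and $v\in X$. The branch then follows from the analytic implicit function theorem, and its bound from Lemma \ref{nonlin}. In particular, $u$ is continuous in $\mu$ with values in $L^q$, $2<q<\infty$.

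By analytic perturbation of a simple isolated eigenvalue, there are $\nu(\mu)$ and complex fields $\varphi,\psi\in Z^{2,2}$, analytic in $\mu$, with $L\varphi=-\nu\varphi$, $L^{\sf T}\psi=-\nu\psi$, $\langle\varphi,\psi\rangle=1$ and $\langle\bar\varphi,\psi\rangle=0$. The equation for $\psi$ is
\[
(\nu-\Delta+\lambda\partial_1)\psi+\nabla\pi=\lambda\big(\nabla\psi+(\nabla\psi)^{\sf T}\big)u .
\]
Its right side is continuous in $\mu$ with values in $L^{12/11}\cap L^2$. Multiply $\psi$ and $\pi$ by $1-\chi$, and restore solenoidality by a compactly supported Bogovski\u\i\ correction. This gives the same system in $\R^3$, with a right side that has the same property. The symbol $\nu+|\xi|^2+\ii\lambda\xi_1$ has no real zeros for small $\mu$. By Mikhlin's theorem, $\psi\in Z^{2,\frac{12}{11}}$, continuously in $\mu$.

Set $\ell v=\langle v,\psi\rangle$. Then $\ell L=-\nu\ell$ and $\ell(2\Re(z\varphi))=z$. By density there is a real-linear $\iota_0:\C\to\mathcal D(\Omega)$ with $\ell\iota_0=I$ at $\mu=0$. We take $\iota=\iota_0(\ell\iota_0)^{-1}$ and $\iota_1z=-\nabla\iota z-\lambda\,\iota z\otimes e_1-2N(u,\iota z)$. The bound on $N$ is immediate from the definition of $\cY$.
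\end{proof}

Note that $\iota z=\Div(x\otimes\iota z)$, so $\iota z$ is the divergence of a bounded tensor with compact support. We move the critical eigenvalues off the axis by setting $\hat L:=L+\iota\ell$.

\begin{lemma}\label{wie}
For $F\in L^\infty(\R;\cE)$, the equation $w_t+\hat Lw=DF$ has exactly one solution in $BC(\R;H_{12})$. It satisfies $\|w\|_{12}\le\kappa_0*\|F\|_\cE$, where $\int\kappa_0(s)\max\{1,\e^{-\eta s}\}ds\le C$ for some $\eta>0$ independent of $\mu$.
\end{lemma}
\begin{proof}
By (U), the equation is equivalent to $w-\mathsf K*w=\Gamma*F$, where
\[
\mathsf K(s)w:=\Gamma(s)\big(2N(u,w)-x\otimes\iota\ell w\big).
\]
By \eqref{Gam} and analyticity of the semigroup, $\mathsf K\in L^1(\R;\mathcal L(H_{12}))$. The identity
\[
(\Gamma_\lambda-\Gamma_{\lambda_0})(t)F=\mu\int_0^t\Gamma_\lambda(t-s)\big(\Gamma_{\lambda_0}(s)F\otimes e_1\big)ds
\]
and dominated convergence show that $\mathsf K$ is continuous at $\mu=0$ in this space. Each $\mathsf K(s)$ is compact. Indeed, $T(s)^*$ maps $H_{12/11}$ boundedly into $W^{2,12/11}$, and $u$ is bounded and tends to zero at infinity.

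Let $\mu=0$, and let $\hat{\mathsf K}(\xi)=\int\e^{-\ii\xi s}\mathsf K(s)ds$ act on the complexified space. We claim that $I-\hat{\mathsf K}(\xi)$ is invertible for every real $\xi$. By compactness it suffices to show that it is injective. A null vector $w$ solves $(\ii\xi+\hat L)w=0$. Pairing with $\psi$ and $\bar\psi$ gives
\[
(1+\ii\xi-\ii\omega_0)\langle w,\psi\rangle=(1+\ii\xi+\ii\omega_0)\langle w,\bar\psi\rangle=0 .
\]
So both pairings vanish, and $(\ii\xi+A)w=2DN(u_0,w)$ with $N(u_0,w)\in L^2$. The Oseen problem with this right side has a solution in $H_6$ with square integrable gradient, by (K2) if $\xi=0$ and by the Lax-Milgram lemma otherwise. This solution equals $w$, by (U) applied to $\e^{\ii\xi t}$ times the difference.

It follows that $u_0\cdot\nabla w+w\cdot\nabla u_0\in L^{4/3}\cap L^2$. By (K2) and (U), $w\in X_0^{2,\frac43}$ if $\xi=0$, and $w\in Z^{2,2}$ otherwise. Now ($\mathcal H1$), ($\mathcal H2$) and the vanishing of the two pairings give $w=0$. This proves the claim.

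Wiener's lemma for operator-valued kernels \cite{BP} states that, if $I-\hat{\mathsf K}(\xi)$ is invertible for all real $\xi$, then $I-\mathsf K*$ has an inverse $I+\mathsf R*$ with $\mathsf R\in L^1(\R;\mathcal L(H_{12}))$. Truncate $\mathsf R$ to a large interval $[-s_1,s_1]$. For all small $\mu$ this gives a left and right inverse of $I-\mathsf K*$, up to kernels that have $L^1$-norm at most $\frac14$ and are supported in $[-s_1,\infty)$. If $\e^{\eta s_1}\le2$, these errors have norm at most $\frac12$ in the convolution algebra with weight $\max\{1,\e^{-\eta s}\}$. A Neumann series in that algebra and \eqref{Gam} complete the proof.
\end{proof}

The next result is where the weak norm is needed. A force $f\in\cX$ may itself carry a wake, and for such a force (K1) provides no integrable rate of decay.

\begin{proposition}\label{P2}
Hypotheses {\rm(H2)} and {\rm(H3)} hold.
\end{proposition}
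\begin{proof}
Let $\|f\|_\cX\le1$. For $s\ge1$ and $k\le3$,
\begin{equation}\label{heat}
|\nabla^kS(s)f(x)|\le C\,\frac{\log(2+s)}s\ \text{ on }\R^3,\qquad
|\nabla^kS(s)f(x)|\le\frac C{s^2}\ \text{ if }|x|\le\frac{\lambda s}2 .
\end{equation}
The first bound follows from $|f|\le(1+|x'|)^{-2}$. For the second, note that $|f|\le Cs^{-2}$ within distance $\lambda s/4$ of the center $x+\lambda se_1$ of the Gaussian, and that the Gaussian has exponentially small mass outside this ball.

The norm of $d^{-2}$ in $L^{7/3}\cap L^3$ over $\{|x|>\lambda s/2\}$ is $O(s^{-1/7})$. Hence $\|S(s)f\|_\cY\le Cs^{-8/7}\log(2+s)$. Also, since $f\in L^{7/3}$, we have $\|(\Delta+\lambda\partial_1)S(s)f\|_{12}\le Cs^{-57/56}$.

Put $\Lambda(s)f:=\cC S(s+1)f$ for $s\ge0$. We claim that there are tensors $G_0f$ and $G_1(s)f$, linear in $f$, such that
\begin{equation}\label{Lam}
\begin{gathered}
f-\Lambda(0)f=DG_0f,\qquad(\partial_s+\hat L)\Lambda(s)f=DG_1(s)f,\\
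\|G_0f\|_\cE\le C,\qquad\|\Lambda(s)f\|_\cY+\|G_1(s)f\|_\cE\le C(1+s)^{-\frac{57}{56}} .
\end{gathered}
\end{equation}
Indeed, $f-S(1)f=-\Div\int_0^1(\nabla S(s)f+\lambda S(s)f\otimes e_1)ds$, and a curl is the divergence of a tensor. This gives $G_0$. The bound on $\Lambda$ follows from the preceding estimates. With $h=S(s+1)f$,
\[
(\partial_s+\hat L)\Lambda f=-{\rm P}\curl\big((\partial_s-\Delta-\lambda\partial_1)(\chi\Psi h)\big)-2DN(u,\Lambda f)+\iota\ell\Lambda f .
\]
The first term is controlled by \eqref{heat}, and the second by $\|\Lambda f\|_\cY$. For the third we use $\ell=-\nu^{-1}\ell L$, which gives
\[
|\ell\Lambda f|\le C\big(\|(\Delta+\lambda\partial_1)\cC h\|_{12}+\|\Lambda f\|_\cY\big).
\]
This proves \eqref{Lam}.

Now let $w,F,f$ be as in (H2), so that $Lw=\hat Lw$. Suppose first that they have compact support in time. Then $w_0(t)=\int_0^\infty\Lambda(s)f(t-s)ds$ belongs to $BC(\R;H_{12})$, and by \eqref{Lam}
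\[
(\partial_t+\hat L)(w-w_0)=D(F+G_0f-G_1*f).
\]
Lemma \ref{wie}, \eqref{Lam} and the embedding $H_{12}\subset\cY$ give the estimate in (H2).

In general, apply this to $\vartheta(t/n)w$, where $\vartheta\in C_0^\infty(\R)$ and $0\le\vartheta\le1=\vartheta(0)$. The additional force $n^{-1}\vartheta'(t/n)w$ is continuous in $H_{12}$ and bounded pointwise by $Cn^{-1}\tn w\,d^{-2}$, which is all that the argument uses. Letting $n\to\infty$, we obtain (H2).

For (H3), we seek $v=\iota z+w$ with
\[
w_t+\hat Lw=QD\big(N(v,v)-\iota_1z\big).
\]
The right side has the form $DF$ with $|F|\le C(\tn v^2+\sup|z|)d^{-3}$, and the corresponding bound holds for differences. By Lemmas \ref{wie} and \ref{lin}, the solution of the linear equation satisfies $\tn w\le C\sup d^3|F|$. The contraction principle therefore gives $w\in\cB$ with $\tn w\le C\sup|z|$. The function $\ell w$ is bounded and solves $(\ell w)_t+(1-\nu)\ell w=0$, so it vanishes. Thus $\ell v=z$, and $v$ solves \eqref{ctrl} with $c=\dot z-\nu z-\ell DN(v,v)$.
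\end{proof}

\begin{proposition}\label{P3}
Hypothesis {\rm(H4)} holds, with $\omega(0,0)=\omega_0$ and $\beta(0,\mu)=\Re\nu(\mu)$. Moreover, $U=\bar U+U^\sharp$, where $\bar U$ and $U^\sharp$ are analytic with values in $X$ and $L^2$, respectively, and $\bar U(a)$ is independent of $\arg a$.
\end{proposition}
\begin{proof}
Given $(a,\omega,\mu)$ near $(0,\omega_0,0)$, we look for $\mathsf U\in X\oplus\mathscr W$ and $c\in\C$ such that
\begin{equation}\label{per}
\omega\mathsf U_\tau+L\mathsf U-DN(\mathsf U,\mathsf U)+\iota(c\,\e^{\ii\tau})=0,\qquad
\frac1{2\pi}\int_{-\pi}^\pi\e^{-\ii\tau}\ell\mathsf U\,d\tau=a .
\end{equation}
By (K4) and the inclusion $L^3\cdot L^2\subset L^{6/5}$, this is an analytic equation with values in $(H_*\oplus\mathscr H)\times\C$. Its linearization in $(\mathsf U,c)$ at the origin is Fredholm of index $0$, by (K4) and Proposition \ref{P1}.

The linearization is also injective. Indeed, applying $\ell$ and taking the first Fourier coefficient gives $c=0$. Then ($\mathcal H1$) and ($\mathcal H2$) give $\mathsf U=2\Re(\alpha\e^{\ii\tau}\varphi)$, and the side condition gives $\alpha=0$.

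Thus \eqref{per} has a unique small solution, analytic in $(a,\omega,\mu)$. By uniqueness,
\begin{equation}\label{equi}
\mathsf U(\e^{\ii\theta}a)(\tau)=\mathsf U(a)(\tau+\theta),\qquad c(\e^{\ii\theta}a)=\e^{\ii\theta}c(a).
\end{equation}
Hence $c=a\,g(|a|^2,\omega,\mu)$ with $g$ analytic. Applying $\ell$ to \eqref{per}, we find $g(0,\omega,\mu)=\nu(\mu)-\ii\omega$. We solve $\Im g=0$ for $\omega=\omega(|a|^2,\mu)$, and set $\beta=\Re g$ and $U(a)=\mathsf U(a)(0)$. This gives \eqref{LS} and the stated decomposition. The derivative $U'(0)$ has no mean part, and it equals $a\mapsto2\Re(a\varphi)$ at $\mu=0$. So $\ell U'(0)=I+O(\mu)$.

It remains to prove that, for all $j$ and all multi-indices $\alpha$,
\begin{equation}\label{dU}
|\partial_\tau^j\partial_a^\alpha\mathsf U|\le C_{j,\alpha}\,d^{-2},
\end{equation}
since Taylor's formula then gives the required regularity of $U$ in $\cX$. By \eqref{equi}, $\tau$-derivatives are angular derivatives in $a$. Hence all these functions are bounded in $X\oplus\mathscr W$, and so in $BC(\R;H_3\cap H_6)$.

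For $j=|\alpha|=0$, \eqref{dU} is Lemma \ref{nonlin} applied to $u+\mathsf U(\omega t)$. We proceed by induction on $(|\alpha|,j)$ in lexicographic order. Differentiating \eqref{per}, we obtain an equation as in Lemma \ref{lin} with $W=2(u+\mathsf U)$. Its tensor $F$ consists of compactly supported terms and of products of derivatives already estimated. Its force $f$ is a linear combination of the functions $\partial_\tau^{j+1}\partial_a^{\alpha'}\mathsf U$ with $|\alpha'|<|\alpha|$, which have zero mean and have also been estimated. Lemma \ref{lin} completes the induction.
\end{proof}

Hypothesis (H5) is now the crossing condition of \cite{Ga}:
\begin{itemize}
\item[($\mathcal H3$)] $\Re\,\nu'(0)\ne0$.
\end{itemize}
Under this condition, the cycles of positive radius are the periodic solutions of \cite[Theorem 4.1]{Ga}, by the uniqueness statement of that theorem.

\begin{theorem}\label{NS}
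Assume {\rm($\mathcal H1$)} and {\rm($\mathcal H2$)}. There are $\delta_*,\mu_0>0$ such that, for $|\lambda-\lambda_0|\le\mu_0$, the set $\mathscr S_\lambda$ of all $v\in C(\R;H_6)$ for which $u(\lambda)+v$ solves \eqref{nse} and
\[
\sup_{t\in\R}\|v(t)\|_{3,\infty}\le\delta_*
\]
has the following properties. Here $q\in(2,\infty)$ is arbitrary.

\smallskip\noindent{\rm(a) Classification.} Every $v\in\mathscr S_\lambda$ satisfies $|v(x,t)|\le C(1+|x|)^{-1}(1+|x|+x_1)^{-1}$. It is a cycle $U(a\e^{\ii\omega t})$, possibly zero, or else it approaches in $L^q$, as $t\to\pm\infty$, the orbits of two cycles whose radii are different and satisfy \eqref{dir}.

\smallskip\noindent{\rm(b) Uniqueness.} If $v\in\mathscr S_\lambda$ and $v(t_n)-v(s_n)\to0$ in the sense of distributions, for some $t_n\to\infty$ and $s_n\to-\infty$, then $v$ is a cycle. This applies to periodic solutions of any period and to almost periodic solutions, and it excludes homoclinic orbits.

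\smallskip\noindent{\rm(c) Phase portrait.} Assume also {\rm($\mathcal H3$)}. If the periodic branch is vertical, then $\mathscr S_{\lambda_0}$ consists of cycles and $\mathscr S_\lambda=\{0\}$ for $\lambda\neq\lambda_0$. Otherwise $\mathscr S_\lambda=\{0\}$ at $\lambda_0$ and on the side of $\lambda_0$ opposite to the branch. On the side of the branch, $\mathscr S_\lambda$ is a closed two-dimensional disc in the topology of locally uniform convergence in $L^q$. Its flow is topologically equivalent to \eqref{nf} on $|\xi|\le1$, with $\sigma=\sign\Re\nu(\mu)$. Thus, up to time translation, $\mathscr S_\lambda$ consists of the zero solution, one periodic solution, and one circle of solutions joining them.
\end{theorem}
\begin{proof}
By Propositions \ref{P1}--\ref{P3}, Theorem \ref{abs} applies; fix $\delta$ as in that theorem. Let $v\in\mathscr S_\lambda$, with $\mu_0\le\delta_*$. Since $u-u_0=O(\mu)$ in $L^3\cap L^6$, Lemma \ref{nonlin} gives $\sup_t\|v\|_6\le C\delta_*$ and $|u+v|\le Cd^{-2}$. Lemma \ref{lin}, with $W=2u+v$, then gives $\tn v\le C\delta_*$. Hence $\mathscr S_\lambda\subset\cS_\mu$ if $\delta_*$ is small.

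The assumption in (b) implies weak convergence in $L^{12}$, and so $\ell v(t_n)-\ell v(s_n)\to0$. When $\cS_\mu$ is a disc, the bound $\tn v\le C\rho_*$ shows that $\cS_\mu\subset\mathscr S_\lambda$ if $\mu_0$ is small. All assertions now follow from Theorem \ref{abs}.
\end{proof}

We finally ask whether this disc lies in a center manifold, that is, in a Lipschitz graph over the critical eigenspace. Let $\bar v$ and $\bar p$ be the time averages of the velocity and pressure perturbations for the cycle of radius $\rho_*$. With $n$ the outer normal to $\Omega$, put
\[
\mathsf F:=\int_{\partial\Omega}\mathsf Tn,\qquad\mathsf T:=\nabla\bar v+(\nabla\bar v)^{\sf T}-\bar p\,I .
\]
Up to sign, $\mathsf F$ is the difference between the mean force that the periodic flow exerts on the obstacle and the force exerted by $u(\lambda)$. It is analytic along the branch. So it either vanishes identically, or is non-zero for all small $\rho_*>0$.

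\begin{theorem}\label{noCM}
Let $\mathscr S_\lambda$ be a disc as in Theorem {\rm\ref{NS}(c)}, let $\mathsf F\ne0$, and let $2<q<\infty$. Then there is no constant $M$ such that
\[
\|v_1(0)-v_2(0)\|_q\le M\,|\ell v_1(0)-\ell v_2(0)|\qquad\text{for all }v_1,v_2\in\mathscr S_\lambda .
\]
In particular, no graph $\{2\Re(z\varphi)+h(z)\}$, with $h$ Lipschitz into $L^q$ and $\ell h=0$, contains all small eternal solutions.
\end{theorem}
\begin{proof}
In this proof $\lambda$ is fixed, and constants may depend on it. Take $\phi\in C_0^\infty(\{x_1<0\})$ and $k\in\R^3$. For large $R$ set
\[
g_R:=R^{\frac12}\curl\big(\phi(x_1/R,\,x'/R^{\frac12})\,k\big).
\]
This solenoidal field is supported in a part of the far wake of volume $O(R^2)$. It satisfies $g_R=O(1)$, $\nabla g_R=O(R^{-1/2})$ and $(\Delta-\lambda\partial_1)g_R=O(R^{-1})$.

Suppose that $M$ exists, and let $v=U(a)+w$ be a connecting solution. Compare $v(t)$ with the points $U(\rho_\pm\e^{\ii\theta})$, where $a(t)=\rho\,\e^{\ii\theta}$. Since the zeros of $b$ are simple,
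\[
\|w(t)\|_q\le C\min_\pm|\rho(t)-\rho_\pm|\le C|b(\rho(t))| .
\]
By Lemma \ref{grad}, $\|w\|_q$, $\|w\|_\cY$ and $\zeta$ are integrable on $\R$, and $w\to0$ at both ends. We test \eqref{w} with $g_R$ and integrate in time. The terms containing $\iota$ vanish for large $R$, and we obtain
\[
\Big|\int_\R\langle U'(a)\zeta,g_R\rangle\,dt\Big|\le C\big(\|(\Delta-\lambda\partial_1)g_R\|_{\frac q{q-1}}+\|\nabla g_R\|_{\frac74}\big)=o(R).
\]
As $g_R/R$ tends weakly to zero in $L^2$, the contribution of $U^\sharp$ to the integral is $o(R)$, by dominated convergence. Since $\bar U$ is independent of $\arg a$, we have $\bar U'(a)\zeta=\frac d{dt}\bar U(a)$, whose integral is $\sigma\bar v$. We conclude that
\begin{equation}\label{oR}
\langle\bar v,g_R\rangle=o(R).
\end{equation}

On the other hand, the extensions of $\bar v$ and $\bar p$ by zero satisfy
\[
-(\Delta+\lambda\partial_1)\bar v+\nabla\bar p=\Div\bar F+(\mathsf Tn)\,\delta_{\partial\Omega}\quad\text{in }\R^3,\qquad|\bar F|\le Cd^{-4}.
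\]
So $\bar v$ is the convolution of the right side with the steady Oseen tensor $\bar E=\int_0^\infty E\,ds$. By \eqref{ker} and \eqref{conv}, $\bar v=\bar E\,\mathsf F+O(d^{-5/2})$ at large distances. The remainder contributes $O(R^{3/4})$ to $\langle\bar v,g_R\rangle$. Against solenoidal fields, $\bar E$ acts as the scalar function $\e^{-\lambda(|x|+x_1)/2}/(4\pi|x|)$. Rescaling, and writing $\nabla'=(0,\partial_2,\partial_3)$, we find
\[
\lim_{R\to\infty}\frac{\langle\bar v,g_R\rangle}R=-\int\phi\;\mathsf F\cdot(\nabla'\Phi_0\times k)\,dx,\qquad
\Phi_0(x):=\frac{\e^{-\lambda|x'|^2/(4|x_1|)}}{4\pi|x_1|} .
\]
The vector $\nabla'\Phi_0$ takes every direction orthogonal to $e_1$. Since $\mathsf F\neq0$, the limit is non-zero for suitable $k$ and $\phi$. This contradicts \eqref{oR}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba1} Babenko, K.I., On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, \emph{Math. USSR Sb.} \textbf{20} 1--25 (1973)
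\bibitem{Ba2} Babenko, K.I., Periodic solutions of a problem of the flow of a viscous fluid around a body, \emph{Soviet Math. Dokl.} \textbf{25} 211--216 (1982)
\bibitem{BP} Bochner, S., and Phillips, R.S., Absolutely convergent Fourier expansions for non-commutative normed rings, \emph{Ann. of Math.} \textbf{43} 409--418 (1942)
\bibitem{Fa} Farwig, R., The stationary exterior 3D-problem of Oseen and Navier-Stokes equations in anisotropically weighted Sobolev spaces, \emph{Math. Z.} \textbf{211} 409--447 (1992)
\bibitem{GaB} Galdi, G.P., \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, Second edition, Springer, New York (2011)
\bibitem{Ga} Galdi, G.P., A time-periodic bifurcation theorem and its application to Navier-Stokes flow past an obstacle, arXiv:1507.07903 (2015)
\bibitem{Ga2} Galdi, G.P., On bifurcating time-periodic flow of a Navier-Stokes liquid past a cylinder, \emph{Arch. Ration. Mech. Anal.} \textbf{222} 285--315 (2016)
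\bibitem{Ga3} Galdi, G.P., On time-periodic bifurcation of a sphere moving under gravity in a Navier-Stokes liquid, arXiv:2102.13134 (2021)
\bibitem{GS} Golubitsky, M., and Schaeffer, D.G., \emph{Singularities and Groups in Bifurcation Theory}, Vol.~I, Springer, New York (1985)
\bibitem{Hi} Hishida, T., Decay estimates of gradient of a generalized Oseen evolution operator arising from time-dependent rigid motions in exterior domains, \emph{Arch. Ration. Mech. Anal.} \textbf{238} 215--254 (2020); arXiv:1908.04080
\bibitem{Io} Iooss, G., Existence et stabilit\'e de la solution p\'eriodique secondaire intervenant dans les probl\`emes d'\'evolution du type Navier-Stokes, \emph{Arch. Rational Mech. Anal.} \textbf{47} 301--329 (1972)
\bibitem{Iu} Iudovich, V.I., The onset of auto-oscillations in a fluid, \emph{J. Appl. Math. Mech.} \textbf{35} 587--603 (1971)
\bibitem{JS} Joseph, D.D., and Sattinger, D.H., Bifurcating time periodic solutions and their stability, \emph{Arch. Rational Mech. Anal.} \textbf{45} 79--109 (1972)
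\bibitem{KMT} Kang, K., Miura, H., and Tsai, T.-P., Asymptotics of small exterior Navier-Stokes flows with non-decaying boundary data, \emph{Comm. Partial Differential Equations} \textbf{37} 1717--1753 (2012)
\bibitem{Ka} Kawanago, T., The Hopf bifurcation theorem in Banach spaces, arXiv:2303.18000 (2023)
\bibitem{KS} Kobayashi, T., and Shibata, Y., On the Oseen equation in the three dimensional exterior domains, \emph{Math. Ann.} \textbf{310} 1--45 (1998)
\bibitem{MSU} Melcher, A., Schneider, G., and Uecker, H., A Hopf-bifurcation theorem for the vorticity formulation of the Navier-Stokes equations in $\R^3$, \emph{Comm. Partial Differential Equations} \textbf{33} 772--783 (2008)
\bibitem{PXZ} Pan, H., Xing, R., and Zhuang, Z., A degenerate Hopf bifurcation theorem in infinite dimensions, arXiv:2203.16878 (2022)
\bibitem{RT} Ruelle, D., and Takens, F., On the nature of turbulence, \emph{Comm. Math. Phys.} \textbf{20} 167--192 (1971)
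\bibitem{Sa1} Sazonov, L.I., The onset of auto-oscillations in a flow, \emph{Siberian Math. J.} \textbf{35} 1202--1209 (1994)
\bibitem{Sa2} Sazonov, L.I., Estimates for the perturbed Oseen semigroup (Russian), \emph{Vladikavkaz. Mat. Zh.} \textbf{11}, no.~3, 51--61 (2009)
\bibitem{Ya} Yamazaki, M., The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force, \emph{Math. Ann.} \textbf{317} 635--675 (2000)
\end{thebibliography}
\end{document}
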